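# Thomas-Fermi limit and density locking for ground states of quantum droplets in Bose-Bose mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we analyze free-space ground states of the two-component extended Gross-Pitaevskii equations (eGPEs) with the Lee-Huang-Yang (LHY) term in dimensions $d=1,2,3$. Liu and Xu recently reported three numerical observations on the single-component density-locked model. We prove sharp counterparts of all three for the full system. (i) In an explicit window of compositions, the ground state is unique for large particle number $N$, and we find the exact leading errors of the Thomas-Fermi approximation, at the rates $N^{-1/d}$ and $N^{-1/(2d)}$. Beyond the window the approximation fails. (ii) The density-locked energy per particle is exact as $N\to\infty$ if and only if $4/9\le a_{11}/a_{22}\le 9/4$. For ratios inside this range and different from $1$, the error in the surface tension has order $\eta\log(1/\eta)$, where $\eta=|\delta a|/\sqrt{a_{11}a_{22}}$. (iii) The critical particle number of the system is bounded explicitly by that of the locked model, and its first correction in $\eta$ is determined.

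## 1. Introduction

Quantum droplets are self-bound states of a Bose-Bose mixture in which the LHY repulsion stops the mean-field collapse. They were predicted by Petrov [14] and have been produced in homonuclear [4, 15] and heteronuclear [5] mixtures. Their standard description is a pair of coupled eGPEs with cubic and quartic nonlinearities.

Two approximations underlie most work on this system. The first is density locking, in which the two wave functions are taken to be proportional. The second is the Thomas-Fermi approximation (TFA), in which a large droplet is replaced by a ball of constant density. Petrov [14] computed the surface profile and surface tension of the locked model, and noted that a droplet binds only a small excess of either species. The admissible compositions of the uniform liquid were later located by requiring zero pressure and nonpositive chemical potentials [2, 7, 16, 17]. Finite imbalanced droplets were studied in [6].

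The rigorous results that we know of concern the single equation. Existence of ground states was established in [8, 12]. For $d\ge2$, Lewin and Rota Nodari [9] proved that ground states of large mass are unique and approach a planar front, and they found the leading asymptotics of the chemical potential. Recent work on uniqueness at prescribed mass, such as [11], is also scalar.

Liu and Xu [10] studied both models numerically. They found density locking to be accurate for a $^{39}$K mixture and computed the critical particle number of the locked model. For that model they also observed TFA errors of order $N^{-1/d}$ in the chemical potential and $N^{-1/(2d)}$ in $L^2$, and left the proof open.

Here we treat the full system, with three results.

1. We prove both TFA rates with exact constants and relative remainders $O(N^{-1/d})$, together with uniqueness (Theorem 4.1). This holds for arbitrary masses and couplings in the droplet regime, at every composition inside the window. Theorem 4.2 shows that the TFA fails beyond the window. The scalar model is a special case, for which the leading term of the chemical potential is already contained in [9].
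2. We bound the density-locking error at every $N$ and determine it sharply for large $N$ (Theorems 4.3 and 4.4).
3. We determine how the critical particle number changes when the locking assumption is removed (Theorem 4.5).

The main tool is that the system is cooperative on a box containing every ground state, although the LHY term couples the species repulsively. This replaces the scalar ODE theory used in [9]. We also use the classical description of diffuse interfaces by a planar profile [13] and the ordering of minimizers by taking maxima and minima. The positivity argument for the linearized operator is familiar from domain walls [1].

Section 2 introduces the models and the window. Section 3 describes the structure of ground states. The main results are proved in Section 4 and summarized in Section 5.

## 2. Extended Gross-Pitaevskii equation

### 2.1. Energy functional

For $u\in H^1(\mathbb R^d;\mathbb C^2)$ with densities $n=(|u_1|^2,|u_2|^2)$, let
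$$
\mathcal E(u)=\int_{\mathbb R^d}\Big[\tfrac12|\nabla u|^2+e(n)\Big]\,d\mathbf x,\qquad e(n)=\tfrac12\,n\cdot Gn+\tfrac25(b\cdot n)^{5/2},
$$
where $G=(g_{jl})$ is symmetric and
$$
g_{11},\,g_{22},\,b_1,\,b_2>0,\qquad g_{12}<-\sqrt{g_{11}g_{22}}. \tag{2.1}
$$
This is $N$ times the free-space energy of [10], written for $u=\sqrt N\,\Phi$, so that $G$ and $b$ do not depend on $N$. Unequal masses are included. Indeed, multiplying each $u_j$ by a constant makes the kinetic coefficients equal, rescales $G$, $b$ and the particle numbers, and preserves (2.1).

Fix a composition $\theta$ with $\theta_j>0$ and $\theta_1+\theta_2=1$, and put $\mathbf N=(N_1,N_2)=N\theta$. A ground state is a minimizer of
$$
I(N)=\inf\{\mathcal E(u):\ \|u_j\|^2=N_j,\ j=1,2\},
$$
where $\|\cdot\|$ is the $L^2$ norm. The infimum is unchanged in the *relaxed problem* with constraints $\|u_j\|^2\le N_j$, since missing mass can be placed in a distant, widely spread bump at arbitrarily small cost.

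### 2.2. Thomas-Fermi approximation

Let $\alpha=\theta\cdot G\theta$ and $\beta=(b\cdot\theta)^{5/2}$. The optimal energy per particle of the uniform mixture is $h(\theta)$, where $h(n)=\inf_{s>0}e(sn)/s$. For $\alpha<0$, define
$$
\rho_s=\Big(\frac{5\alpha}{6\beta}\Big)^2,\quad n^s=\rho_s\theta,\quad u^s_j=\sqrt{n^s_j},\quad \mu^s=\nabla e(n^s),\quad H=D^2e(n^s).
$$
Then $h(\theta)=\theta\cdot\mu^s$. The TFA is $\Phi^s=N^{-1/2}u^s\mathbf 1_{B_R}$, where $|B_R|=N/\rho_s$. Thus $R$ is a constant multiple of $N^{1/d}$. We write $S=|\partial B_R|=d|B_R|/R$.

The window is
$$
\Theta=\{\theta:\ 6(b\cdot\theta)(G\theta)_j<5\alpha b_j,\ j=1,2\}.
$$
Multiplying these inequalities by $\theta_j$ and adding gives $\alpha<0$. They then say that $\mu^s_1,\mu^s_2<0$, which is the bulk criterion of [2, 7, 16, 17].

**Lemma 2.1.** *The set $\Theta$ is a nonempty open interval. For $\theta\in\overline\Theta$, the function $w(n)=e(n)-\mu^s\cdot n$ is nonnegative on $[0,\infty)^2$ and vanishes only at $0$ and $n^s$. Moreover, $D^2e$ is positive definite where $b\cdot n\ge b\cdot n^s$.*

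*At the endpoint $\theta^+$ with the larger first component, $\mu^+=\mu^s(\theta^+)$ satisfies $\mu^+_1=0>\mu^+_2$. If $\theta_1>\theta_1^+$, then $h(\theta)>\mu_2^+\theta_2$.*

*Proof.* All entries of $G^{-1}$ are negative, so $a=-1/(2b\cdot G^{-1}b)>0$. The matrix $G+2abb^T$ annihilates $G^{-1}b$ and has a positive diagonal. Hence $g_{jl}=2ab_jb_l(t_jt_l-1)$ for some real $t_1,t_2$, and by (2.1) we may take $t_1>1$ and $t_2<-1$. With $L=b\cdot n$ and $D=t_1b_1n_1+t_2b_2n_2$,
$$
e=a(D^2-L^2)+\tfrac25L^{5/2}.
$$
The ratio $t=D/L\in[t_2,t_1]$ increases with $n_1/n_2$. Minimizing along rays gives
$$
h(n)=L\,k(t),\qquad k(t)=-c(1-t^2)_+^3,\qquad c=\tfrac{25}{27}a^3.
$$
For $|t|<1$, the minimum is attained only at $\sqrt{sL}=\frac53a(1-t^2)$.

Let $\tau\in(-1,1)$ be the value of $t$ at $\theta$, and let $\ell$ be the tangent line of $k$ at $\tau$. Since $e-h\ge0$ vanishes at $n^s$, we have $\mu^s\cdot n=L\ell(t)$. In particular,
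$$
\mu_j^s=b_j\ell(t_j)=-cb_j(1-\tau^2)^2(5\tau^2-6t_j\tau+1).
$$
The last factor has exactly one root $\tau_j$ in $(-1,1)$, and $-\frac15<\tau_2<0<\tau_1<\frac15$. So $\Theta=\{\tau_2<\tau<\tau_1\}$.

Now $k''=6c(1-t^2)_+(1-5t^2)$. For $\theta\in\overline\Theta$, the function $k-\ell$ is therefore positive on $\{|t|\le5^{-1/2}\}\setminus\{\tau\}$. It is concave on each of the two remaining intervals and equals $-\mu_j^s/b_j\ge0$ at $t_j$. Hence $k>\ell$ on $(t_2,t_1)\setminus\{\tau\}$.

Since $w\ge L(k-\ell)$, and $e>0$ on the coordinate axes away from $0$, the claim on $w$ follows. Taking $\tau=\tau_1$ gives the claims on $\theta^+$. Finally, in the variables $(D,L)$ the Hessian of $e$ is $\operatorname{diag}(2a,\frac32\sqrt L-2a)$, and at $n^s$ we have $\frac32\sqrt L=\frac52a(1-\tau^2)>2a$. ∎

### 2.3. Single-component reduction

For a homonuclear mixture, set $\delta a=a_{12}+\sqrt{a_{11}a_{22}}<0$ and
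$$
\eta=\frac{|\delta a|}{\sqrt{a_{11}a_{22}}},\qquad \chi=\frac{\sqrt{a_{11}}-\sqrt{a_{22}}}{\sqrt{a_{11}}+\sqrt{a_{22}}},\qquad \varepsilon=\eta\chi^2.
$$
The locked composition $N_1/N_2=\sqrt{a_{22}/a_{11}}$ is $\theta=\frac12(1-\chi,1+\chi)$. We choose the units of length and density as in [14], so that
$$
G=\frac{3}{2\eta\theta_1\theta_2}\begin{pmatrix}\theta_2/\theta_1&-1-\eta\\-1-\eta&\theta_1/\theta_2\end{pmatrix},\qquad b=\Big(\frac52\Big)^{2/5}\Big(\frac{\theta_2}{\theta_1},\frac{\theta_1}{\theta_2}\Big).
$$
For $d=3$, our $N$ is then the rescaled number $\widetilde N$ of [10, 14].

Write $n_1=\theta_1(\phi^2+\theta_2\zeta)$ and $n_2=\theta_2(\phi^2-\theta_1\zeta)$, so that $\phi=|u|$. Then
$$
e=\Big(\frac3{4\eta}+\frac32\theta_1\theta_2\Big)\zeta^2-\frac32\phi^2(\phi^2+\chi\zeta)+(\phi^2+\chi\zeta)^{5/2}. \tag{2.2}
$$
Expanding the last term, which is convex in $\zeta$, we obtain
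$$
e=e_0(\phi)+\chi f(\phi)\zeta+\frac{3\zeta^2}{4\eta}+\mathcal R,\qquad 0\le\mathcal R\le C(1+\phi)\zeta^2. \tag{2.3}
$$
Here $e_0=-\frac32\phi^4+\phi^5$, $f=\frac52\phi^3-\frac32\phi^2$, and $C$ depends only on $\chi$.

The density-locked model is the restriction to $u=\sqrt\theta\,\phi$, where $\sqrt\theta=(\sqrt{\theta_1},\sqrt{\theta_2})$. Its ground-state energy is
$$
I_0(N)=\inf\Big\{\int\tfrac12|\nabla\phi|^2+e_0(\phi):\ \phi\ge0,\ \|\phi\|^2=N\Big\}\ \ge\ I(N).
$$
If $\chi=0$, then (2.3) and $|\nabla u|\ge|\nabla|u||$ show that $I=I_0$ and that ground states are exactly locked. So the scalar model is a special case of the system.

For general $\chi$, (2.3) gives $\rho_s=1$ and $\mu^s\cdot n=-\frac12\phi^2+\chi\zeta$, that is,
$$
\mu_1^s=-\frac12+\frac\chi{\theta_1},\qquad \mu_2^s=-\frac12-\frac\chi{\theta_2}. \tag{2.4}
$$
The locked composition thus lies in $\Theta$ if and only if $|\chi|<1/5$.

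## 3. Ground state solutions

### 3.1. Energy minimization and symmetry

Put $q=-g_{12}/(b_1b_2)>0$ and $K=\{u\in[0,\infty)^2:\ b_ju_j^2\le 4q^2/27,\ j=1,2\}$. With $L=b\cdot n$,
$$
\partial_je=b_j\big[(q+g_{jj}b_j^{-2})b_jn_j-qL+L^{3/2}\big],\qquad \partial_{12}e=b_1b_2\big(\tfrac32\sqrt L-q\big).
$$
We have $qL-L^{3/2}\le4q^3/27$ for all $L\ge0$, and $L<4q^2/9$ on $K$. Therefore
$$
\partial_je>0\ \text{ if }\ b_jn_j\ge4q^2/27,\qquad\quad \partial_{12}e<0\ \text{ on }K. \tag{3.1}
$$
In particular, $u^s\in K$ for $\theta\in\Theta$.

**Lemma 3.1.** *The relaxed problem has a minimizer. Up to translation and constant phases, every minimizer with two nonzero components is positive, radially decreasing and $K$-valued. For some $\mu\in\mathbb R^2$ it satisfies*
$$
-\tfrac12\Delta u_j+\partial_je(n)\,u_j=\mu_ju_j,\qquad \sum_j\mu_j\|u_j\|^2=\mathcal E(u)-\tfrac1d\|\nabla u\|^2. \tag{3.2}
$$

*Proof.* By (3.1), replacing $u_j$ by $|u_j|$ and truncating to $K$ does not increase the energy, and lowers it if the truncation acts. For $K$-valued $u$,
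$$
\int e(n)=\int\big[e(n_1,0)+e(0,n_2)\big]+\iint\partial_{12}e(s,t)\,\big|\{n_1>s\}\cap\{n_2>t\}\big|\,ds\,dt.
$$
Hence the symmetric decreasing rearrangement $u^*$ increases neither this term nor the kinetic energy.

A rearranged $K$-valued minimizing sequence is bounded in $H^1$ and satisfies $|e(n)|\le C\min(1,|\mathbf x|^{-2d})$. Weak compactness and dominated convergence give a minimizer.

Now let $u$ be any minimizer with two nonzero components. Then $(|u_1|,|u_2|)$ and its rearrangement are $K$-valued minimizers. They solve the Euler-Lagrange equations, so they are positive, real analytic and vanish at infinity. Equality in $|\nabla u_j|\ge|\nabla|u_j||$ makes the phases constant, and we may assume $u_j>0$.

The theorem of Brothers and Ziemer [3] states that a nonnegative $v\in H^1$ is a translate of $v^*$ if $\|\nabla v\|=\|\nabla v^*\|$ and $\{\nabla v^*=0,\ 0<v^*<\sup v^*\}$ has measure zero. By analyticity it applies to each $u_j$. After a translation, $u=(u_1^*,u_2^*(\cdot-\mathbf y))$.

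Comparing the first equations for $u$ and $u^*$ shows that $\partial_1e(n_1^*,n_2^*(\cdot-\mathbf y))-\partial_1e(n_1^*,n_2^*)$ is constant. It vanishes at infinity, so (3.1) gives $\mathbf y=0$. The second formula in (3.2) is the Pohozaev identity. ∎

### 3.2. The planar interface

In the rest of this section, $\theta\in\Theta$. Let $W(u)=w(u_1^2,u_2^2)$. By Lemma 2.1, $0$ and $u^s$ are nondegenerate minima of $W$, and
$$
W(u)\ge c\min(|u|^2,|u-u^s|^2)\quad\text{on }K. \tag{3.3}
$$
The surface tension is
$$
\sigma=\inf\Big\{\int_{\mathbb R}\tfrac12|U'|^2+W(U):\ U_j\ge0,\ U(-\infty)=u^s,\ U(+\infty)=0\Big\}. \tag{3.4}
$$
We also write $J(u)=\int_{\mathbb R^d}\frac12|\nabla u|^2+W(u)$.

**Lemma 3.2.** *Ground states exist for large $N$. For a radial ground state, define $r_0$ by $u_1(r_0)=u_1^s/2$. As $N\to\infty$, we have $r_0/R\to1$ and $\mu\to\mu^s$. Every sequence $N\to\infty$ has a subsequence along which $\sup_r|u(r)-U^0(r-r_0)|\to0$, where $U^0$ is a nonincreasing minimizer of (3.4).*

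*Proof.* Take an almost optimal profile $V$ in (3.4) that is constant near $\pm\infty$. Let $v_j=\lambda_jV_j(|\mathbf x|-R)$, where $\lambda_j=1+O(R^{-1})$ is chosen to give mass $N_j$. In the bulk, $W(v)=O(R^{-2})$. Consequently, any relaxed minimizer $u$ satisfies
$$
J(u)+\sum_j|\mu_j^s|\,(N_j-\|u_j\|^2)=I(N)-\mu^s\cdot\mathbf N\le(\sigma+o(1))S. \tag{3.5}
$$
Thus $\|u_j\|^2=N_j+O(S)$, and Lemma 3.1 applies.

If $u_1\le u_1^s/2$ everywhere, (3.3) would give $\|u\|^2=O(S)$. So $r_0$ exists. Monotonicity and (3.3) then give $\|u-u^s\mathbf 1_{B_{r_0}}\|^2=O(S)$, and hence $r_0/R\to1$. Testing the equation with $u_j$ yields
$$
(\mu_j-\mu_j^s)\|u_j\|^2=\tfrac12\|\nabla u_j\|^2+\int n_j\,\partial_jw(n)=O(\sqrt{NS})=o(N).
$$
Hence $\mu\to\mu^s$. A slack constraint would force $\mu_j=0$, so both constraints are attained for large $N$.

Along a subsequence, $u(r_0+\cdot)$ converges in $C^2_{\rm loc}$ to a nonincreasing $U^0$ with $U_1^0(0)=u_1^s/2$. By (3.5) and Fatou's lemma, the integral in (3.4) is at most $\sigma$ for $U^0$. Its limits at $\pm\infty$ are therefore zeros of $W$, and it is a minimizer.

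Let $n^0$ be a limit point of the central density $n(0)$. Monotonicity gives $n^0\ge n^s$ componentwise, and $\Delta u_j(0)\le0$ gives $\nabla e(n^0)\le\mu^s$. Thus
$$
(n^0-n^s)\cdot(\nabla e(n^0)-\nabla e(n^s))\le0.
$$
The strict convexity in Lemma 2.1 forces $n^0=n^s$. By monotonicity, the convergence to $U^0$ is then uniform. ∎

**Lemma 3.3.** *The minimizer $U$ of (3.4) is unique up to translation. It satisfies $U_j'<0$ and $\int|U'|^2=\sigma$, and it approaches its limits exponentially, together with its derivatives. Every $H^1$ solution of $z''=D^2W(U)z$ is a multiple of $U'$.*

*Proof.* Minimizers are $K$-valued by (3.1). They solve $U''=\nabla W(U)$ and are positive.

We use the following fact. Suppose that $Z\ge0$ solves $Z''=MZ$ with $M_{12}=M_{21}<0$, and that $Z_1(x_0)=0$. Then $Z_1'(x_0)=0$ and $0\le Z_1''(x_0)=M_{12}Z_2(x_0)$. So $Z_2(x_0)=Z_2'(x_0)=0$, and $Z\equiv0$. The same holds with the components exchanged.

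Translate two minimizers so that $U_1(0)=V_1(0)$. Since $\partial_{12}W\le0$ on $K$, their componentwise maximum and minimum satisfy
$$
W(U\vee V)+W(U\wedge V)\le W(U)+W(V).
$$
Hence $U\vee V$ is also a minimizer. The fact above applies to $Z=U\vee V-U$ and gives $V\le U$. By symmetry, $U=V$.

Applying the same fact to $Z=-U'$ and $M=D^2W(U)$ gives $Z_j>0$. For compactly supported $z=(p_1Z_1,p_2Z_2)$, integration by parts yields
$$
\int|z'|^2+z\cdot Mz=\int Z_1^2p_1'^2+Z_2^2p_2'^2+|M_{12}|Z_1Z_2(p_1-p_2)^2.
$$
By Fatou's lemma, this holds with "$\ge$" for all $z\in H^1$. For a solution the left side vanishes, so $p_1=p_2$ is constant.

The first integral $\frac12|U'|^2=W(U)$ gives $\int|U'|^2=\sigma$. Exponential convergence follows from the nondegeneracy of the two minima. ∎

In particular, $U^0$ is uniquely determined, and no subsequence is needed in Lemma 3.2.

### 3.3. A linear estimate

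Choose $c_0,X>0$ with $D^2W(U^0(x))\ge2c_0$ for $|x|\ge X$. Choose $\kappa>0$ such that $d\kappa^2\le c_0/2$ and the convergence in Lemma 3.3 is $O(e^{-2\kappa|x|})$. For radial functions, put $\|F\|_*=\sup_re^{\kappa|r-r_0|}|F(r)|$.

**Lemma 3.4.** *Along a sequence $r_0\to\infty$, let $z$ be radial, vanish at infinity, and solve $\Delta z=Mz+F$. Assume that $\|F\|_*<\infty$ and $\sup_r|M(r)-D^2W(U^0(r-r_0))|\to0$. Then, for large $r_0$,*
$$
m:=\|z\|_*+\|z'\|_*\le C\big(\|F\|_*+|z_1(r_0)|\big).
$$
*If $m>0$ and $\|F\|_*=o(m)$, then along a subsequence $z(r_0+\cdot)/m\to c\,(U^0)'$ in $C^1_{\rm loc}$, with $c\ne0$.*

*Proof.* For $|r-r_0|>X$, Kato's inequality gives $\Delta|z|\ge c_0|z|-|F|$. We use the barrier $y=e^{-\kappa r_0}\cosh\kappa r$ in the inner region and $y=e^{-\kappa(r-r_0)}$ in the outer region. Both are comparable to $e^{-\kappa|r-r_0|}$ and satisfy $\Delta y\le c_0y/2$. The maximum principle and interior gradient estimates give
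$$
m\le C\Big(\|F\|_*+\max_{|r-r_0|\le X}|z|\Big).
$$
If $\|F\|_*=o(m)$, a subsequence of $z(r_0+\cdot)/m$ therefore converges to a nonzero, exponentially decaying solution of the linearized equation. Lemma 3.3 gives the second claim. The first follows from it by contradiction, because $(U_1^0)'(0)\ne0$. ∎

## 4. Main results

### 4.1. Convergence rate of the TFA

For a minimizer $U$ of (3.4), define
$$
\Gamma_j=\int_{\mathbb R}\big(U_j^2-n_j^s\mathbf 1_{x<0}\big)\,dx,\qquad \Lambda=\int_{\mathbb R}|U-u^s\mathbf 1_{x<0}|^2\,dx>0.
$$
Replacing $U$ by $U(\cdot-s)$ adds $sn^s$ to $\Gamma$. Since $H$ is positive definite, exactly one translate satisfies
$$
d\,n^s\cdot H\Gamma+(d-1)\sigma=0. \tag{4.1}
$$
From now on, $U$ denotes this translate.

**Theorem 4.1.** *Assume (2.1) and $\theta\in\Theta$. For large $N$, the ground state $u=\sqrt N\,\Phi_g$ is unique up to translation and two constant phases. When it is chosen positive and centered,*
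$$
\begin{aligned}
I(N)/N&=h(\theta)+\frac{d\sigma}{\rho_sR}+O(R^{-2}),\\
\mu&=\mu^s-\frac dR\,H\Gamma+O(R^{-2}),\\
\|\Phi_g-\Phi^s\|^2&=\frac{d\Lambda}{\rho_sR}+O(R^{-2}),
\end{aligned}
$$
*and, uniformly in $r$,*
$$
u(r)=U(r-R)+O(R^{-1})\mathbf 1_{r<R}+O\big(R^{-1}e^{-\kappa|r-R|}\big). \tag{4.2}
$$

By (4.1), $\theta\cdot(\mu-\mu^s)=(d-1)\sigma/(\rho_sR)+O(R^{-2})$. So the rate $N^{-1/d}$ for the chemical potentials is exact for $d=2,3$. The $L^2$ rate $N^{-1/(2d)}$ is exact in every dimension.

*Proof. Step 1: the profile.* Let $\nu=\mu-\mu^s$, which tends to zero. Near $n^s$, the equation $\nabla e(\bar n)=\mu$ has a unique solution
$$
\bar n=n^s+H^{-1}\nu+O(|\nu|^2).
$$
Put $\bar u_j=\sqrt{\bar n_j}$ and $W_\mu(v)=W(v)-\sum_j\nu_jv_j^2$. Then $\Delta u=\nabla W_\mu(u)$, and $0$ and $\bar u$ are critical points of $W_\mu$.

Let $\hat U(r)$ equal $U^0(r-r_0)$ for $r\ge2$, modified by a fixed smooth cutoff to equal $u^s$ for $r\le1$. Then $\|\Delta\hat U-\nabla W(\hat U)\|_*=O(R^{-1})$.

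Let $P=\operatorname{diag}(\bar u_j/u_j^s)$. The map $v\mapsto\nabla W_\mu(Pv)-P\nabla W(v)$ vanishes at $0$ and $u^s$, and its derivative is $O(|\nu|)$ on $K$. Hence $z=u-P\hat U$ solves $\Delta z=Mz+F$, with
$$
M=\int_0^1D^2W_\mu(P\hat U+tz)\,dt,\qquad \|F\|_*+|z_1(r_0)|\le C(|\nu|+R^{-1}).
$$
Lemmas 3.2 and 3.4 give
$$
\|z\|_*+\|z'\|_*\le C(|\nu|+R^{-1}). \tag{4.3}
$$

*Step 2: the expansions.* Put $s=r_0-R$ and $\omega=|\nu|+(1+|s|)/R$, so that $\omega\to0$. Let $\Gamma^0$ be the vector $\Gamma$ computed for $U^0$. Integrating $u=P\hat U+z$ in polar coordinates, and using (4.3) and $W(\bar u)=O(|\nu|^2)$, we find
$$
\begin{aligned}
\mathbf N&=\bar n\,|B_{r_0}|+S\big(\Gamma^0+O(\omega)\big),\\
\|\nabla u\|^2&=S\big(\sigma+O(\omega)\big),\\
J(u)&=S\big(\sigma+O(\omega)\big)+O(N|\nu|^2).
\end{aligned}
$$
The Pohozaev identity reads $\nu\cdot\mathbf N=J(u)-\frac1d\|\nabla u\|^2$. Dividing it and the mass identity by $|B_R|$ gives
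$$
H^{-1}\nu+\frac dR(\Gamma^0+sn^s)=O(\omega^2),\qquad n^s\cdot\nu=\frac{(d-1)\sigma}R+O(\omega^2).
$$
The linear part is invertible in $(\nu,s/R)$, because $n^s\cdot Hn^s>0$. Thus $\omega\le C/R+C\omega^2$, and so $\omega=O(R^{-1})$.

Solving the system gives $s=s_*+O(R^{-1})$, where $U^0(\cdot-s_*)$ is the translate fixed by (4.1). It also gives $\nu=-dH\Gamma/R+O(R^{-2})$. Now (4.3) yields (4.2). The remaining two formulas follow by integration, since $S/N=d/(\rho_sR)$.

*Step 3: uniqueness.* Suppose that, along a sequence $N\to\infty$, there are distinct positive radial ground states $u,\tilde u$ with multipliers $\mu,\tilde\mu$. By Step 2, their interface radii differ by $O(R^{-1})$. Now put
$$
P=\operatorname{diag}\big(\bar u_j(\mu)/\bar u_j(\tilde\mu)\big),\qquad z=u-P\tilde u,\qquad m=\|z\|_*+\|z'\|_*.
$$
As in Step 1, $z$ satisfies the hypotheses of Lemma 3.4, with
$$
F=\nabla W_\mu(P\tilde u)-P\nabla W_{\tilde\mu}(\tilde u),\qquad \|F\|_*\le C|\mu-\tilde\mu|.
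$$
Equality of the masses gives
$$
(1-P_{jj}^2)N_j=\int z_j(u_j+P_{jj}\tilde u_j)=O(mS). \tag{4.4}
$$
Hence $|\mu-\tilde\mu|\le Cm/R$. In particular $m>0$, since otherwise $u=\tilde u$.

By Lemma 3.4, a subsequence of $z(r_0+\cdot)/m$ converges to $c(U^0)'$ with $c\ne0$. By dominated convergence, the integral in (4.4) equals $mS(-cn_j^s+o(1))$. Therefore
$$
\mu-\tilde\mu=\frac{dm}{R}\big(cHn^s+o(1)\big),\qquad (\mu-\tilde\mu)\cdot\mathbf N=mS\big(c\,n^s\cdot Hn^s+o(1)\big).
$$
On the other hand, the two energies are equal, so (3.2) gives
$$
d(\tilde\mu-\mu)\cdot\mathbf N=\|\nabla u\|^2-\|\nabla\tilde u\|^2=mS\Big(2c\int_{\mathbb R}U'\cdot U''+o(1)\Big)=o(mS).
$$
This contradicts $c\ne0$. ∎

**Remark.** For the locked model ($\chi=0$), $U=\sqrt\theta\,U_0$, where
$$
U_0'=-\sqrt{A(U_0)},\qquad A(\phi)=2e_0+\phi^2=\phi^2(1-\phi)^2(1+2\phi).
$$
The surface tension is Petrov's value $\sigma_0=\int_0^1\sqrt A=3(1+\sqrt3)/35$. Theorem 4.1 gives $\mu=-\frac12+(d-1)\sigma_0/R+O(R^{-2})$. The $1/R$ term is absent for $d=1$, which is consistent with the rapid saturation of the one-dimensional values tabulated in [10].

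The condition $\alpha<0$, stated in [10] as a requirement for the TFA, is not sufficient.

**Theorem 4.2.** *If $\theta\in\overline\Theta$, then $I(N)/N=h(\theta)+O(N^{-1/d})$. If $\theta_1>\theta_1^+$, then*
$$
I(N)/N=\mu_2^+\theta_2+O(N^{-1/d}),\qquad \mu_2^+\theta_2<h(\theta).
$$
*In the latter case, every family with masses $\mathbf N$ and $\mathcal E(u)=I(N)+o(N)$ satisfies*
$$
\liminf_{N\to\infty}\ \inf_{\psi\in L^2}N^{-1}\|u-\sqrt\theta\,\psi\|^2>0.
$$
*The symmetric statement holds beyond the other endpoint.*

*Proof.* The first claim follows from $w\ge0$ and the trial state of Lemma 3.2.

For the second, let $w^+=e-\mu_2^+n_2\ge0$. Then
$$
\mathcal E(u)=\mu_2^+N_2+\int\tfrac12|\nabla u|^2+w^+(n).
$$
The trial state with composition $\theta^+$ and $N_2$ particles of the second species is admissible in the relaxed problem. This gives the energy formula, and shows that $\int w^+(n)=o(N)$ for the given family.

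Choose a bounded neighborhood $\mathcal O$ of $n^s(\theta^+)$ on which $|\sqrt{\theta_2n_1}-\sqrt{\theta_1n_2}|\ge c>0$. Outside $\mathcal O$ we have $w^+\ge c'n_2$ for some $c'>0$. Near $0$ this follows from $w^+\ge(|\mu_2^+|-|g_{12}|n_1)n_2$, and elsewhere from Lemma 2.1 and superlinear growth.

The set $\{n\in\mathcal O\}$ therefore carries $N_2-o(N)$ particles of the second species, and its measure is at least a constant times $N$. On this set, $|u-\sqrt\theta\,\psi|\ge c$ for every $\psi$. ∎

### 4.2. Validation of the density-locked model

In the rest of the paper we use the setting of Section 2.3. We begin with a bound valid at every particle number.

**Theorem 4.3.** *If $\varepsilon=\eta\chi^2\le1/10$, then $0\le I_0(N)-I(N)\le4\varepsilon N$ for all $N>0$.*

*Proof.* Fix $y=\zeta/\phi^2$ and let $\rho=\phi^2\ge9/4$. By (2.2) and $(1+\chi y)^{5/2}\ge1+\frac52\chi y$,
$$
\frac1\rho\frac{\partial e}{\partial\rho}\ge\frac{3y^2}{2\eta}+\frac34+\frac{51}8\chi y\ge\frac34-\frac\varepsilon6\Big(\frac{51}8\Big)^2>0.
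$$
So reducing $|u|$ to $3/2$ along rays does not increase $e$. Minimizing (2.3) over $\zeta$ then gives, for every $u$,
$$
e(n)\ge e_0(\varphi)-\frac\varepsilon3f(\varphi)^2,\qquad \varphi=\min\big(|u|,\tfrac32\big). \tag{4.5}
$$
Since $\|\nabla\varphi\|\le\|\nabla u\|$, $\|\varphi\|\le\|u\|$ and $f(\varphi)^2\le12\varphi^2$, the result follows from the relaxed form of $I_0$. ∎

Let $\Phi_{DL}=\sqrt{\theta/N}\,\phi_g$, where $\phi_g$ is the centered scalar ground state.

**Theorem 4.4.**

1. *For any $\eta>0$, $(I_0(N)-I(N))/N\to0$ as $N\to\infty$ if and only if $4/9\le a_{11}/a_{22}\le9/4$. Outside this range, normalized almost minimizers stay at a positive $L^2$ distance from all locked states.*

2. *If $0<|\chi|<1/5$, then*
$$
\frac{I_0(N)-I(N)}N=\frac{d(\sigma_0-\sigma)}R+O(R^{-2}),\qquad \|\Phi_g-\Phi_{DL}\|^2=\frac{d\Lambda_{DL}}R+O(R^{-2}).
$$
*Here $\sigma<\sigma_0$ and $\Lambda_{DL}=\int_{\mathbb R}|U-\sqrt\theta\,U_0|^2>0$. Each profile is positioned by (4.1) for its own model.*

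3. *For fixed $0<|\chi|<1/5$ and $\eta\to0$,*
$$
\sigma_0-\sigma=\frac{\chi^2}6\,\eta\log\frac1\eta+O(\eta),\qquad \Lambda_{DL}\ge c(\chi)\,\eta,\quad c(\chi)>0.
$$

*Proof.* The range in (1) is $|\chi|\le1/5$. Since $I_0(N)/N\to-\frac12=h(\theta)$, part (1) follows from (2.4) and Theorem 4.2.

The expansions in (2) follow from Theorem 4.1, applied to both models. The profile $\sqrt\theta\,U_0$ is admissible in (3.4) and gives the value $\sigma_0$. If it solved the system, then $U_0''/U_0$ would tend to both $-2\mu_1^s$ and $-2\mu_2^s$ at $+\infty$. These numbers differ by (2.4), so both inequalities in (2) are strict.

For (3), constants may depend on $\chi$ but not on $\eta$. By (2.3),
$$
W=\tfrac12A(\phi)-\chi(1-f)\zeta+\frac{3\zeta^2}{4\eta}+\mathcal R,\qquad 1-f=(1-\phi)\big(1+\phi+\tfrac52\phi^2\big). \tag{4.6}
$$
On $(0,1)$ we have $(1-f)^2/\sqrt A=\phi^{-1}+O(1)$.

*Lower bound for $\sigma$.* Minimizing over $\zeta$ gives $2W\ge A-Y$, where $Y=\frac23\varepsilon(1-f)^2$. For a suitable $C_1$, we have $Y\le A$ on $[C_1\sqrt\eta,1]$. Now use $\frac12|U'|^2+W\ge\sqrt{2W}\,\big||U|'\big|$ and $\sqrt{1-t}\ge1-\frac t2-\frac{t^2}2$ for $0\le t\le1$. This gives
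$$
\sigma\ge\int_{C_1\sqrt\eta}^1\Big(\sqrt A-\frac Y{2\sqrt A}-\frac{Y^2}{2A^{3/2}}\Big)d\phi=\sigma_0-\frac\varepsilon6\log\frac1\eta+O(\eta),
$$
because $Y^2A^{-3/2}\le C\eta^2\phi^{-3}$.

*Upper bound for $\sigma$.* Take the profile with $\phi=U_0$ and $\zeta=\phi^2y$, where
$$
y=\frac{2\chi\eta\,(1-f)}{3(\phi^2+\eta)}.
$$
Since $|y|\le|\chi|$, both densities are positive. The kinetic density is $\frac12\phi'^2+O(\phi^2y'^2)$, and $|dy/d\phi|\le C\eta/(\phi(\phi^2+\eta))$.

We change variables by $|dx|=d\phi/\sqrt A$. The extra kinetic energy is at most
$$
C\eta^2\int_0^1\frac{\phi\,d\phi}{(\phi^2+\eta)^2}=O(\eta).
$$
Also $\int\mathcal R\,dx=O(\eta^2\log\frac1\eta)$. The two middle terms in (4.6) contribute
$$
-\frac\varepsilon3\int_0^1\frac{(1-f)^2}{\sqrt A}\Big(1-\frac{\eta^2}{(\phi^2+\eta)^2}\Big)d\phi=-\frac\varepsilon6\log\frac1\eta+O(\eta).
$$
This matches the lower bound.

*Lower bound for $\Lambda_{DL}$.* Fix a small $\delta>0$, and let $|U(x_0)|^2=\delta\eta$. For $x\ge x_0$ we have $|\partial_je|\le C\delta$, so $U_j''=2(|\mu_j^s|+O(\delta))U_j$. Multiplying by $U_j'<0$ and integrating to $+\infty$ gives
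$$
-U_j'/U_j=\sqrt{2|\mu_j^s|}+O(\delta).
$$
Since $\mu_1^s\ne\mu_2^s$, the derivative of $\log(U_1/U_2)$ is bounded away from zero on $[x_0,x_0+1]$. On this interval $|U|^2\ge c\eta$. So on at least half of it, the squared distance from $U$ to the line $\mathbb R\sqrt\theta$ is at least $c'\eta$. ∎

**Remark.** Part (3) shows that density locking is a singular limit. The two species decay at different rates and unlock where the density falls to order $\eta$. Both cases of part (1) are relevant for $^{39}$K. The ratio $a_{11}/a_{22}$ is about $2.05$ for the parameters of [10], and about $2.5$ at the collapse point quoted in [14].

### 4.3. The critical particle number

Let $d=3$. As in [10], we detect self-binding by the sign of the energy:
$$
N_c=\inf\{N:I(N)<0\},\qquad N_c^0=\inf\{N:I_0(N)<0\}.
$$

**Theorem 4.5.** *If $\varepsilon\le1/10$, then*
$$
\big(1-\tfrac58\varepsilon\big)\big(1+\tfrac12\varepsilon\big)^{-5/2}N_c^0\le N_c\le N_c^0.
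$$
*For fixed $\chi$ and $\eta\to0$,*
$$
N_c=N_c^0\big(1-c_*\chi^2\eta+o(\eta)\big),\qquad c_*=\sup_Q\frac{\int f(Q)^2}{\|\nabla Q\|^2}\in(0,\infty).
$$
*The supremum is over the nonempty set of positive scalar ground states $Q$ of mass $N_c^0$.*

*Proof.* The dilation $u(\cdot/\lambda)$ has mass $\lambda^3\|u\|^2$ and energy $\frac\lambda2\|\nabla u\|^2+\lambda^3\int e$. Hence
$$
N_c^{-2/3}=\sup_u\mathcal Q(u),\qquad \mathcal Q(u)=\frac{-2\int e(n)}{\|\nabla u\|^2\|u\|^{4/3}},
$$
where $u$ ranges over states of composition $\theta$.

Let $\mathcal Q_0$ be the corresponding scalar quotient, with supremum $q_0=(N_c^0)^{-2/3}$. This is finite, by $-e_0\le C\phi^{10/3}$ and the Gagliardo-Nirenberg inequality
$$
\int\phi^{10/3}\le C\|\nabla\phi\|^2\|\phi\|^{4/3}.
$$
Locked trial states give $N_c\le N_c^0$. If $\mathcal Q(u)>0$, then (4.5) gives
$$
\mathcal Q(u)\le\mathcal Q_0(\varphi)+\frac\varepsilon3\mathcal P(\varphi),\qquad \mathcal P(\varphi)=\frac{2\int f(\varphi)^2}{\|\nabla\varphi\|^2\|\varphi\|^{4/3}}. \tag{4.7}
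$$

On $[0,\frac32]$ we have $f^2\le\frac94\varphi^4+\frac{15}8\varphi^5$. Therefore
$$
e_0-\tfrac\varepsilon3f^2\ge-\tfrac32p_4\varphi^4+p_5\varphi^5,\qquad p_4=1+\tfrac12\varepsilon,\quad p_5=1-\tfrac58\varepsilon.
$$
Substituting $\varphi=(p_4/p_5)\psi$ bounds the right side of (4.7) by $p_4^{5/3}p_5^{-2/3}q_0$. This proves the first claim.

For the second claim, choose $\varphi_\eta\le\frac32$ for which the right side of (4.7) is at least $N_c^{-2/3}-\eta^2$. By rearrangement and dilation, we may take $\varphi_\eta$ radially nonincreasing with mass $N_c^0$. The Gagliardo-Nirenberg inequality bounds $\mathcal P$ on functions with values in $[0,\frac32]$, so $\mathcal Q_0(\varphi_\eta)\to q_0$. It follows that
$$
c\|\nabla\varphi_\eta\|^2\le\int\varphi_\eta^4\le C\min\big(1,\|\nabla\varphi_\eta\|^3\big),
$$
so $\|\nabla\varphi_\eta\|$ is bounded above and away from zero.

A subsequence converges weakly in $H^1$, and strongly in $L^p$ for $2<p<\infty$, to some $Q\ne0$. Lower semicontinuity gives $\mathcal Q_0(Q)\ge q_0$. Equality must hold, so the convergence is strong in $H^1$. Thus $Q$ has mass $N_c^0$ and zero energy, and it is a scalar ground state.

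By truncation, every such ground state is at most $\frac32$, so $c_*<\infty$. Moreover, $\mathcal P(\varphi_\eta)\to\mathcal P(Q)\le2q_0c_*$. We conclude that
$$
N_c^{-2/3}\le q_0\big(1+\tfrac23c_*\varepsilon\big)+o(\eta).
$$

Conversely, fix such a $Q$, which is smooth and positive, and fix $\xi\in C_c^\infty(\mathbb R^3)$ with $\int\xi=0$. For small $\eta$, the state with $\phi=Q$ and $\zeta=\eta\chi\xi$ has composition $\theta$. Its kinetic energy differs from that of $Q$ by $O(\eta^2)$. By (2.3),
$$
\int e=\int e_0(Q)+\varepsilon\int\big(f(Q)\xi+\tfrac34\xi^2\big)+O(\eta^2).
$$
Test functions with mean zero are dense in $L^2(\mathbb R^3)$, so the infimum over $\xi$ of the last integral is $-\frac13\int f(Q)^2$. Letting $\eta\to0$ and then optimizing over $\xi$ and $Q$ gives the reverse inequality. ∎

**Remark.** The $^{39}$K parameters of [10] give $\eta\approx0.092$, $\chi\approx0.178$ and $\varepsilon<0.003$. Hence $0.994\,N_c^0\le N_c\le N_c^0$.

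We do not compute $N_c^0$ itself. Its numerical value is given as $22.65$ in [10] and as $22.55$ in [14]. The number $18.65$ in [14] is a different threshold, at which the metastable droplet disappears.

## 5. Summary

We have determined the large-$N$ ground states of the two-component droplet model in free space. Inside the composition window they are unique, and their Thomas-Fermi errors are given, with exact constants, by a single planar interface. Beyond the window the TFA fails. The density-locked energy is accurate to $4\eta\chi^2$ per particle at every $N$ when $\eta\chi^2\le1/10$, but it is asymptotically exact only for $4/9\le a_{11}/a_{22}\le9/4$. Removing the locking assumption lowers the critical particle number by a relative amount $c_*\chi^2\eta+o(\eta)$.

Trapped droplets, the wave-function rate at the endpoints of the window, and a matching upper bound for $\Lambda_{DL}$ are not treated here.
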